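\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Len{\operatorname{Len}}
\newcommand\Area{\operatorname{Area}}
\newcommand\Ov{\operatorname{Ov}}
\newcommand\PC{\operatorname{PC}}
\newcommand\AC{\operatorname{AC}}
\newcommand\Br{\operatorname{Br}}
\newcommand\Cr{\operatorname{Cr}}
\newcommand\Lk{\operatorname{Lk}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}

\begin{document}

\title{Ropelength Bounds from Taut Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the ropelength bounds of Cantarella, Kusner
and Sullivan. A polygon pulled taut inside the unit tube around a knot is
shorter than the knot by at least $2\pi$ times the bridge number.
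This observation replaces the minimal surfaces and the intrinsic cone geometry
of the original argument, and it improves the bounds for all knots of bridge
number at least three.
\end{abstract}

\section*{Introduction}

Why must a thick knot be long? It has to turn, and it has to leave room for
its own strands to pass through. Cantarella, Kusner and Sullivan~\cite{CKS}
showed that these two costs add: a nontrivial knot $K$ of unit thickness satisfies
\begin{equation}\label{eq:cks}
 \Len(K)\ \ge\ 4\pi+2\pi\sqrt{\PC(K)}\ \ge\ 2\pi(2+\sqrt2),
\end{equation}
where $\PC(K)$ is the least number of times $K$ can cross over a parallel copy
of itself. Together with companion bounds for the components of a link,
this is the main result of their paper.

The hard part of their proof is the term $4\pi$. They find a cone on $K$ with
angle at least $4\pi$ and apex outside the tube, using the solution of Plateau's
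problem, an extended monotonicity formula, and surgery on a singular disk.
They then push $K$ inward through this nonpositively curved cone.

We obtain the same term by minimizing a function of finitely many variables.
Sliding the vertices of a polygon along their angle bisectors shortens it
at a rate no less than its total curvature. For a polygon running once around
the tube, this rate is at least $2\pi\Br(K)$, where $\Br$ denotes bridge number.
So we save that much length before reaching the wall of the tube
(Proposition~\ref{prop:taut}). An ordinary cone on the shortened polygon then
gives (Theorem~\ref{thm:knot})
\[
 \Len(K)\ \ge\ 2\pi\Br(K)+2\pi\sqrt{\PC(K)},
\]
which contains~\eqref{eq:cks}. The same polygon yields the bounds of~\cite{CKS}
in terms of asymptotic crossing number, linking number and perimeter, again
with leading term $2\pi\Br(K)$ (Theorems~\ref{thm:ac} and~\ref{thm:peri}).
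The only analytic results we quote are Wirtinger's inequality and the area formula.
The existence theorem of~\cite{CKS} is a separate matter, which we neither use
nor reprove.

Finer methods have since given better constants for small knots.
Diao~\cite{Diao} proved $16\pi\Cr(K)\le\Len(K)\bigl(\Len(K)-17.334\bigr)$,
which implies the first inequality in~\eqref{eq:cks} with the crossing number
$\Cr$ in place of $\PC$. Denne, Diao and Sullivan~\cite{DDS} used essential
quadrisecants to reach $31.32$ for every nontrivial knot; see~\cite{Klotz}
for current records. Our aim is a short proof. It involves no numerical
estimates, and it treats knots and individual link components alike.

Several ingredients are borrowed. The count of flow lines through a cone, the
comparison of $\PC$ with bridge number, and the flat cone used for the perimeter
bound come from~\cite{CKS}; the first is closely related to work of Freedman and
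He~\cite{FH}. Lemma~\ref{lem:milnor} is Milnor's argument~\cite{Milnor}.
Lemma~\ref{lem:iso} is Hurwitz's proof of the isoperimetric inequality, applied
to the center-of-mass cone also used by Coward and Hass~\cite{CH}.
Closing long flow lines by short paths is Arnold's device~\cite{Arnold}.
We prove each of these in the form we need. The step we have not found in the
literature is Proposition~\ref{prop:taut}, which is what allows the rest to be elementary.

\section{Thick Tubes and Their Sections}

A link has \emph{unit thickness} if it is $C^{1,1}$, its curvature is at most $1$,
and its open normal disks of radius $1$ are pairwise disjoint. This is the usual
meaning of thickness at least one; for the equivalent description by
three-point circles, see~\cite{GMSM,CKS}.

Fix a component $K$, of length $\ell$, parametrized by arclength $s\in\R/\ell\Z$.
Let $D_s$ be the open unit normal disk at $K(s)$, and call the union of these
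disks the \emph{tube}. A point at distance less than $1$ from $K$ lies in the
normal disk of each of its nearest points on $K$. Hence the tube is the open unit
neighborhood of $K$, and every point of $D_s$ has $K(s)$ as its \emph{unique}
nearest point on $K$. It also follows that distinct components are at least
$2$ apart.

Write $\sigma(y)=s$ for $y\in D_s$; by uniqueness of nearest points, $\sigma$ is
continuous. The function $g(s,y):=(y-K(s))\cdot K'(s)$ vanishes at $s=\sigma(y)$,
is $1$-Lipschitz in $y$, and satisfies
\begin{equation}\label{eq:g}
 \partial_s g=-1+(y-K(s))\cdot K''(s)\ \le\ -1+|y-K(s)|
\end{equation}
for almost every $s$. Thus $\sigma$ is locally Lipschitz.

A \emph{section} is a closed curve $\gamma$ with $\gamma(s)\in D_s$ for all $s$.
Sliding within the disks carries any section to $K$ by an isotopy of the tube.
Two disjoint sections bound an embedded annulus, made of the segments joining
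them in each disk. More generally, the \emph{degree} of a closed curve $P$ in the
tube is the degree of $\sigma$ along it. We write $d(P)$ for the greatest distance
from a point of $P$ to $K$. Polygons may cross themselves, and $d(P)$ takes
account of their edges as well as their vertices.

\begin{lemma}\label{lem:section}
Every closed polygon $P$ of degree one in the tube has an inscribed polygon
which is a section.
\end{lemma}

\begin{proof}
A lift of $\sigma$ increases by $\ell$ along $P$, say from $s_0$ to $s_0+\ell$.
Subdivide this interval by $s_0<\dots<s_m$, with mesh less than $1-d(P)$.
The intermediate value theorem gives points $y_j\in D_{s_j}$ in order along $P$,
with $y_m=y_0$.

Let $s\in[s_j,s_{j+1}]$. Both $y_j$ and $y_{j+1}$ lie in the open unit ball
around $K(s)$. So by~\eqref{eq:g} we have $g(s,y_j)\le0\le g(s,y_{j+1})$, and
these two values are not both zero. The segment $y_jy_{j+1}$ therefore meets the
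normal plane at $K(s)$ in a single point $\gamma(s)$, which lies in $D_s$.
This point moves continuously from $y_j$ to $y_{j+1}$, so it covers the segment.
\end{proof}

\section{Pulling a Polygon Taut}

The \emph{bridge number} $\Br(K)$ is the least number of local maxima of a generic
height function on a knot isotopic to $K$. It is $1$ for the unknot and at least
$2$ otherwise. For a closed polygon with vertices $y_i\ne y_{i+1}$, let $e_i$ be
the unit vector from $y_i$ toward $y_{i+1}$, and let $\theta_i\in[0,\pi]$ be the
angle between $e_{i-1}$ and $e_i$.

\begin{lemma}\label{lem:milnor}
A closed polygon $P$ of degree one in the tube has $\sum\theta_i\ge2\pi\Br(K)$.
\end{lemma}

\begin{proof}
For almost every unit vector $u$, the height $u\cdot y$ has at least $\Br(K)$
local maxima on the inscribed section of Lemma~\ref{lem:section}, and hence on $P$.
The vertex $y_i$ is a maximum when $u\cdot e_{i-1}>0>u\cdot e_i$. These directions
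fill a fraction $\theta_i/2\pi$ of the sphere. Now average over $u$.
\end{proof}

To see how much length can be saved, we charge a polygon for its distance from $K$,
at a price just below the rate at which it can be shortened.

\begin{proposition}\label{prop:taut}
For every $\varepsilon>0$ there is a polygonal section $\gamma$ with
\[ \Len(\gamma)\le\Len(K)-2\pi\Br(K)+\varepsilon. \]
\end{proposition}

\begin{proof}
Fix $0<\lambda<2\pi\Br(K)$ and $0<\delta<\frac12$. Inscribe in $K$ a polygon $P_0$
of degree one with $d(P_0)\le\delta$, and let $n$ be its number of vertices.
The closed $n$-gons of degree one with $d\le1-\delta$ form a compact set, if we
allow repeated vertices. Choose $P$ in this set to minimize
\[ F(P):=\Len(P)+\lambda\,d(P). \]
We claim that $d(P)=1-\delta$.

Suppose instead that $d(P)<1-\delta$. Discard repeated vertices and those with
$\theta_i=0$. No $\theta_i$ equals $\pi$, since retracting such a spike would
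shorten $P$ without increasing $d(P)$. For small $h>0$, let $P_h$ have vertices
$y_i+hv_i$, where
\[ v_i:=\frac{e_i-e_{i-1}}{\sin\theta_i}. \]
The components of $v_i$ along $e_i$ and $e_{i-1}$ are $\tan(\theta_i/2)$ and
$-\tan(\theta_i/2)$, and its component perpendicular to either one has length $1$.
Thus the new vertex lies within distance $h$ of both edges of $P$ at $y_i$.
Since the $h$-neighborhood of an edge is convex, each new edge lies within $h$ of
the old one, and $d(P_h)\le d(P)+h$. In particular $P_h$ is a competitor.
By Lemma~\ref{lem:milnor},
\[
 \frac{d}{dh}\Big|_{h=0}\Len(P_h)=\sum e_i\cdot(v_{i+1}-v_i)
 =-\sum2\tan\frac{\theta_i}2\ \le\ -\sum\theta_i\ <\ -\lambda .
\]
So $F(P_h)<F(P)$ for small $h$, a contradiction which proves the claim.

Now $F(P)\le F(P_0)\le\ell+\lambda\delta$ gives $\Len(P)\le\ell-\lambda(1-2\delta)$.
The section inscribed in $P$ by Lemma~\ref{lem:section} is no longer than $P$.
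Take $\lambda$ close to $2\pi\Br(K)$ and $\delta$ close to $0$.
\end{proof}

\section{Counting Crossings with a Cone}

It remains to bound from below the length of an arbitrary polygonal section $\gamma$.
The \emph{cone} $S$ on $\gamma$ from a point $p$ consists of the triangles joining
$p$ to the edges of $\gamma$. We count its area, and its intersections with
curves, triangle by triangle. Call $p$ \emph{generic} if it lies on no line
containing an edge and $\gamma$ projects from $p$ to a regular diagram on the sphere.
Generic points form an open dense set.

\begin{lemma}\label{lem:iso}
If $\Area(S)\ge\pi a\ge0$ for a dense set of points $p$, then
$\Len(\gamma)\ge2\pi\sqrt a$.
\end{lemma}

\begin{proof}
By continuity the hypothesis holds when $p$ is the center of mass of $\gamma$.
Parametrize $\gamma$ by arclength, and set $l:=\Len(\gamma)$. Wirtinger's
inequality says that $\|f\|_2\le\frac l{2\pi}\|f'\|_2$ for any $l$-periodic
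Lipschitz function $f$ of mean zero. Hence
\[
 \pi a\le\frac12\int|(\gamma-p)\times\gamma'|
 \le\frac12\,\|\gamma-p\|_2\,\|\gamma'\|_2\le\frac{l^2}{4\pi}. \qedhere
\]
\end{proof}

For disjoint links $A$ and $B$, the \emph{overcrossing number} $\Ov(A,B)$ is the
least number of crossings of $A$ over $B$ in any diagram of $A\cup B$.
Turning a diagram over shows that it is symmetric. We say that a curve meets $S$
\emph{cleanly} if it meets the triangles only at interior points, and transversely.

\begin{lemma}\label{lem:view}
If $p$ is generic and a link $C$ meets $S$ cleanly in $m$ points, then
$\Ov(C,\gamma)\le m$.
\end{lemma}

\begin{proof}
Seen from $p$, the link $C$ passes in front of $\gamma$ exactly where it meets $S$.
A small perturbation of $C$ makes this view a regular diagram without changing $m$.
Deleting one point of the sphere turns it into a planar diagram.
\end{proof}

We next fill the tube with curves whose intersections with $S$ are controlled by area.
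Let $E_1,E_2$ be an orthonormal normal frame along $K$, defined for all $s\in\R$,
which solves $E_i'=-(E_i\cdot K'')K'$; this is the parallel frame of
Bishop~\cite{Bishop}. For $z$ in the open unit disk $\mathbb D$, define the
\emph{flow line}
\[ C_z(s):=K(s)+z_1E_1(s)+z_2E_2(s). \]
Its velocity is a positive multiple of $K'(s)$, so it is a $C^1$ curve
perpendicular to the normal disks. It need not close up: we have
$C_z(s+\ell)=C_{Rz}(s)$ for some rotation $R$ of $\mathbb D$.
Let $n(z)$ count the intersections of $C_z$ with $S$ for $0\le s<\ell$.

\begin{lemma}\label{lem:flow}
For generic $p$, almost every flow line meets $S$ cleanly, and
$\int_{\mathbb D}n(z)\,dz$ is at most the area of the part of $S$ in the tube.
\end{lemma}

\begin{proof}
Locally in the tube, the label $z$ of the flow line through $y$ is given by
$z_i=(y-K(s))\cdot E_i(s)$ at $s=\sigma(y)$. The $s$-derivative of this expression
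is $-(E_i\cdot K'')\,g(s,y)=O(|s-\sigma(y)|)$. Since $\sigma$ is locally Lipschitz,
the variation of $s$ has no effect to first order, and $\nabla z_i=E_i(\sigma(y))$.
So $z$ is a $C^1$ function of $y$ whose differential is an orthogonal projection.
On each triangle of $S$ its Jacobian is therefore at most $1$, and vanishes
exactly where the flow lines are tangent to the triangle.

The area formula states that the integral of this Jacobian equals the integral over
$\mathbb D$ of the number of preimages. This gives the inequality. It also shows
that the labels of points of tangency, and of points on the edges of the triangles,
form a null set.
\end{proof}

Note that the same lemma applies to the tube around any other component of the
link, since its proof used nothing about the position of the triangles.

\section{The Ropelength of Knots}

Two disjoint knots are \emph{parallel} if they bound an embedded annulus.
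The \emph{parallel overcrossing number} $\PC(K)$ is the minimum of $\Ov(K,\widetilde K)$
over all $\widetilde K$ parallel to $K$. The following purely topological fact,
from~\cite{CKS}, is needed only to turn our bound into a number.

\begin{proposition}\label{prop:bridge}
If $K$ is nontrivial, then $\PC(K)\ge\Br(K)$.
\end{proposition}

\begin{proof}
Take a diagram in which $K$ crosses over a parallel $\widetilde K$ exactly
$m=\PC(K)$ times. Assign heights so that $\widetilde K$ lies above a horizontal
plane $\Pi$, while $K$ lies below $\Pi$ except for $m$ short arches, one at each of
these crossings, each with a single maximum.

Make the annulus between the two knots transverse to $\Pi$. It meets $\Pi$ in
circles and in arcs with both ends on $K$. No circle is essential in the annulus,
for then $K$ would be isotopic to a plane curve. In particular $m>0$.
Each arc cuts a disk off the annulus, and pushing $K$ across the maximal such disks
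gives an isotopic knot $K^*$. What remains of $K$ in $K^*$ can be joined to
$\widetilde K$ within the annulus without crossing $\Pi$, so it lies above $\Pi$.
Thus $K^*$ consists of at most $m$ arches, joined by disjoint arcs in $\Pi$.
Letting these arcs sag slightly gives a knot with at most $m$ maxima.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:knot}
Every knot $K$ of unit thickness satisfies
\[ \Len(K)\ge2\pi\Br(K)+2\pi\sqrt{\PC(K)}. \]
If $K$ is nontrivial, then $\Len(K)\ge4\pi+2\pi\sqrt{\PC(K)}\ge2\pi(2+\sqrt2)$.
\end{theorem}

\begin{proof}
Let $\gamma$ be a polygonal section and $S$ its cone from a generic point $p$.
Choose the parametrization so that $K(0)$ is a point of $K$ farthest from $p$.
For $s\ne0$, both $p$ and $\gamma(s)$ lie in the half-space
\[ \{\,y: |y-K(s)|\le|y-K(0)|\,\}, \]
and so does the segment between them. This half-space misses $D_0$, whose points
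have $K(0)$ as their unique nearest point. Hence $S$ meets $D_0$ only along the
segment from $\gamma(0)$ to $p$. Since $\gamma(0)$ is an interior point of the disk,
$D_0\smallsetminus S$ is path connected.

For almost every $z$, the arc $C_z([0,\ell])$ meets $S$ cleanly and has both ends
in $D_0\smallsetminus S$. Join the ends by a path in $D_0\smallsetminus S$.
This path is at positive distance from $S$, so we can spread it over a short
interval $\ell-\eta\le s\le\ell$ to obtain a section $C$, still meeting $S$ cleanly
in $n(z)$ points. Being disjoint sections, $C$ and $\gamma$ are parallel knots
isotopic to $K$. By Lemma~\ref{lem:view},
\[ n(z)\ge\Ov(C,\gamma)\ge\PC(K). \]
Lemma~\ref{lem:flow} gives $\Area(S)\ge\pi\PC(K)$, and then Lemma~\ref{lem:iso}
gives $\Len(\gamma)\ge2\pi\sqrt{\PC(K)}$. Applying this to the sections of
Proposition~\ref{prop:taut} proves the first assertion. The second follows
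because $\PC(K)\ge\Br(K)\ge2$.
\end{proof}

The extra bridges can matter even for fairly small knots. The connect sum of
three trefoils has bridge number $4$, so its ropelength is at least
$12\pi\approx37.70$. Diao's inequality, with nine crossings, gives about $31.6$.

\section{Bounds for the Components of a Link}

Let $K$ be a component of an oriented link $L$. The \emph{asymptotic crossing number}
of Freedman and He~\cite{FH} is
\[ \AC(K,L):=\inf\frac{\Ov(A,B)}{|rq|}. \]
Here $A$ is a satellite of degree $r\ne0$ in the tube around $K$, and $B$ is a
satellite of $L$, disjoint from $A$, with degree $q\ne0$ in the tube around each
component. Since signed crossings compute linking numbers,
$\AC(K,L)\ge\sum_{J\ne K}|\Lk(J,K)|$. The next theorem therefore includes the
linking number bound of~\cite{CKS}, as well as both asymptotic crossing number bounds.

\begin{theorem}\label{thm:ac}
If $K$ is a component of a link $L$ of unit thickness, then
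\[ \Len(K)\ge2\pi\Br(K)+2\pi\sqrt{\AC(K,L)}. \]
\end{theorem}

\begin{proof}
Let $\gamma$ be a polygonal section of the tube around $K$, with $N$ edges.
For each of the $k$ components $J$ of $L$, fix an initial normal disk.
Take $p$ generic and off the planes of these disks, and let $a_J$ be the area of
the cone $S$ inside the tube around $J$. The tubes are disjoint, so
$\sum a_J\le\Area(S)$.

A flow line followed $q$ times around $J$ meets $S$ in $\sum_{i=0}^{q-1}n(R^iz)$
points. By Lemma~\ref{lem:flow}, the mean of this count over $\mathbb D$ is at most
$qa_J/\pi$. Choose such an arc which meets $S$ cleanly, has its ends off $S$, and
does not exceed this mean. Close it by a segment in the initial disk, and perturb
it into general position. The segment meets each triangle at most once.
Doing this for every $J$ gives a degree-$q$ satellite $B$ of $L$, and by
Lemma~\ref{lem:view},
\[ q\AC(K,L)\le\Ov(\gamma,B)\le\frac q\pi\Area(S)+kN. \]
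Letting $q\to\infty$ gives $\Area(S)\ge\pi\AC(K,L)$. Now apply Lemma~\ref{lem:iso}
and Proposition~\ref{prop:taut}.
\end{proof}

The last bound is the one that is sharp for simple chains. Let $P_n$ be the least
length of a plane curve enclosing $n$ disjoint open unit disks.

\begin{theorem}\label{thm:peri}
Let $K$ be a component of a link of unit thickness whose other components are
partitioned into $n$ sublinks $L_i$, none of which can be separated from $K$ by a
sphere. Then $\Len(K)\ge2\pi\Br(K)+P_n$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:taut}, it suffices to show that every polygonal section
$\gamma$ has length at least $P_n$. The angle of the cone from $p$, meaning the
length of the radial projection of $\gamma$ to the unit sphere around $p$, is
continuous on the connected set $\R^3\smallsetminus\gamma$. It tends to $0$ at
infinity, and it is at least $2\pi$ on any chord of $\gamma$. So we can choose $p$
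where it equals $2\pi$.

Lay the triangles of this cone $S$ side by side around a point in the plane.
They fill a region bounded by a polygon $\gamma^*$ of the same length as $\gamma$.
This unfolding preserves distances from the apex and does not decrease angles
there, so it does not decrease the distance between any two points.

Each $L_i$ meets $S$. Otherwise dilation from $p$ would carry $L_i$ far away
without touching $\gamma$, and $\gamma\cup L_i$ is isotopic to $K\cup L_i$.
Choose $x_i\in L_i\cap S$. These points are at least $2$ from one another and
from $K$, hence at least $1$ from $\gamma$. After unfolding, they are the centers
of $n$ disjoint unit disks enclosed by $\gamma^*$.
\end{proof}

\section{Further Directions}

Our proof uses the thickness twice: once to make room for the taut polygon, and
once to supply flow lines for it to surround. The taut polygon is still knotted,
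yet we estimate the area of its cone by an inequality whose extremal curve is a
round circle. A better area estimate for knotted sections would improve
Theorem~\ref{thm:knot} directly.

It is conjectured in~\cite{CKS} that $\PC(K)=\Cr(K)$. This would give
$\Len(K)\ge2\pi\Br(K)+2\pi\sqrt{\Cr(K)}$, and it would be interesting to know
whether that inequality has an equally elementary proof which avoids the conjecture.

\begin{thebibliography}{GMSM}

\bibitem[Arn]{Arnold} V.\,I. Arnold,
The asymptotic Hopf invariant and its applications,
\emph{Selecta Math. Soviet.} \textbf{5} (1986), 327--345.

\bibitem[Bis]{Bishop} R.\,L. Bishop,
There is more than one way to frame a curve,
\emph{Amer. Math. Monthly} \textbf{82} (1975), 246--251.

\bibitem[CKS]{CKS} J. Cantarella, R.\,B. Kusner and J.\,M. Sullivan,
On the minimum ropelength of knots and links,
\emph{Invent. Math.} \textbf{150} (2002), 257--286; arXiv:math/0103224.

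\bibitem[CH]{CH} A. Coward and J. Hass,
Topological and physical link theory are distinct,
\emph{Pacific J. Math.} \textbf{276} (2015), 387--400.

\bibitem[DDS]{DDS} E. Denne, Y. Diao and J.\,M. Sullivan,
Quadrisecants give new lower bounds for the ropelength of a knot,
\emph{Geom. Topol.} \textbf{10} (2006), 1--26.

\bibitem[Dia]{Diao} Y. Diao,
The lower bounds of the lengths of thick knots,
\emph{J. Knot Theory Ramifications} \textbf{12} (2003), 1--16.

\bibitem[FH]{FH} M.\,H. Freedman and Z.-X. He,
Divergence-free fields: energy and asymptotic crossing number,
\emph{Ann. of Math.} \textbf{134} (1991), 189--229.

\bibitem[GMSM]{GMSM} O. Gonzalez, J.\,H. Maddocks, F. Schuricht and H. von der Mosel,
Global curvature and self-contact of nonlinearly elastic curves and rods,
\emph{Calc. Var. Partial Differential Equations} \textbf{14} (2002), 29--68.

\bibitem[Klo]{Klotz} A.\,R. Klotz,
LLM-assisted advances in the ropelength problem, arXiv:2611.14234 (2026).

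\bibitem[Mil]{Milnor} J.\,W. Milnor,
On the total curvature of knots,
\emph{Ann. of Math.} \textbf{52} (1950), 248--257.

\end{thebibliography}

\end{document}
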